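\documentclass[12pt,twoside]{article}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Wo}{\overset{\circ}{W}{}^1_n}
\newcommand{\bphi}{\overline{\varphi}}

\begin{document}

\title{A short proof of the existence of homeomorphic minimizers
in classes of mappings with finite distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Molchanova and Vodop$'$yanov considered a polyconvex coercive functional
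$$
  I(\varphi)=\int\limits_\Omega W(x,D\varphi)\,dx
$$
on the mappings $\varphi\in W^1_n(\Omega)$ that agree with a homeomorphism on
the boundary and have distortion at most $M\in L_s(\Omega)$, $s>n-1$. They
showed that the minimum is attained at a homeomorphism of the closed domains.
We give a short self-contained proof. It needs no theorem on openness and
discreteness, no degree theory, and no composition operators: continuity and
injectivity both come from Morrey's inequality on spheres. The proof also covers
$s=n-1$, below which the theorem fails.\\
{\bf Keywords:} nonlinear elasticity, polyconvexity, mapping with finite
distortion, global invertibility.
\end{abstract}

\section{Introduction}

The equilibria of a hyperelastic body $\Omega\subset\R^n$, $n\ge2$, are sought
among the minimizers of the energy
\begin{equation}\label{energy}
  I(\varphi)=\int\limits_\Omega W(x,D\varphi(x))\,dx.
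\end{equation}
One has to show that a minimizer exists and, since matter cannot interpenetrate,
that it is one-to-one.

In 1977 Ball~\cite{Ball1977} obtained existence for {\it polyconvex} integrands.
In 1981 he proved~\cite{Ball1981} that a mapping of class $W^1_p$ with positive
Jacobian $J(x,\varphi)=\det D\varphi(x)$ is a homeomorphism if it has the
boundary values of a homeomorphism between Lipschitz domains and
$|(D\varphi)^{-1}|^qJ(\cdot,\varphi)$ is integrable, where $p,q>n$. Ciarlet and
Ne\v{c}as~\cite{CN} secured injectivity almost everywhere by an integral
constraint. Iwaniec and Onninen~\cite{IO} reached the exponents $p=q=n$ for
minimization among homeomorphisms.

Molchanova and Vodop$'$yanov~\cite{MV} replaced the condition on
$(D\varphi)^{-1}$ by a pointwise bound on the distortion,
\begin{equation}\label{dist}
  J(x,\varphi)\ge0,\qquad |D\varphi(x)|^n\le M(x)J(x,\varphi)
  \quad\text{a.~e. in }\Omega,
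\end{equation}
where $M\ge0$ is a fixed function. Their class of admissible deformations is
\begin{equation}\label{class}
  \A=\{\varphi\in\bphi+\Wo(\Omega):\ \varphi\text{ satisfies \eqref{dist}},\
  I(\varphi)<\infty\},
\end{equation}
and their coercivity inequality is
\begin{equation}\label{coer}
  W(x,F)\ge\alpha\bigl(|F|^n+(\det F)^r\bigr)+g(x),
  \qquad \alpha>0,\quad r>1,\quad g\in L_1(\Omega).
\end{equation}
For $s>n-1$ the following is the main theorem of~\cite{MV}.

\begin{theorem}\label{thm:intro}
Let $\Omega$ be a bounded domain with locally Lipschitz boundary, and let
$\bphi:\overline\Omega\to\overline{\Omega'}$ be a homeomorphism of class
$W^1_n(\Omega)$. Suppose that $W$ is polyconvex and satisfies~\eqref{coer}, that
$M\in L_s(\Omega)$ with $s\ge n-1$, and that $\A\ne\emptyset$. Then $I$ attains
its minimum on $\A$ at a homeomorphism
$\varphi_0:\overline\Omega\to\overline{\Omega'}$.
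\end{theorem}

The difficulty lies in the word ``homeomorphism''. The proof in~\cite{MV} uses
the theorem of Villamor and Manfredi~\cite{VM} that nonconstant $W^1_n$-mappings
with distortion in $L_s$, $s>n-1$, are open and discrete. To this it adds the
topological degree, capacity estimates for the inverse mappings, and the theory
of composition operators~\cite{Vod}. The later treatments known to us still pass
through openness and discreteness, or through openness at least. The
sequel~\cite{MV2} uses a theorem of Rajala. Kr\"omer~\cite{Kr} combines theorems
of this kind with degree theory. Dutta and Schl\"omerkemper~\cite{DS} first
prove an open mapping theorem in $W^1_p$, $p>n$. Openness and discreteness at
the exponent $s=n-1$ are known under extra topological or multiplicity
assumptions~\cite{HM,Raj,KOR}, and discreteness can fail without them when
$n\ge3$~\cite{HR}. Thus our contribution is the proof rather than the exponent.

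We prove injectivity directly. Suppose that $\varphi(a)=\varphi(b)=y$, and take
a cutoff function equal to $1$ near $a$ and to $0$ near $b$. Since $\varphi$ is
injective almost everywhere, it carries this function to a function $v$ on the
target space. One integration by parts shows that $v\in W^1_n(\R^n)$. But $v$
takes both values $0$ and $1$ on almost every small sphere centered at $y$,
which no function of class $W^1_n$ can do. The same fact about spheres gives
continuity up to the boundary. We never have to construct an inverse mapping or
to prove that $\varphi$ is open, and the regularity of $\Omega'$ plays no role.

The separate ingredients have known sources. Lemma~\ref{lem:cont} adapts to the
boundary the continuity argument of Vodop$'$yanov and Gol$'$dshtein~\cite{VG},
in the form given by Manfredi~\cite{Man}. Lemma~\ref{lem:ae} is a version of
Ball's injectivity almost everywhere~\cite{Ball1981}. Summing a test function
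over the fibers is a standard device for quasiregular
mappings~\cite[Chapter~14]{HKM}, and the computation in Lemma~\ref{lem:push} is
the one used to differentiate inverse mappings in~\cite{Ball1981,Sv,Onn}.
Lemma~\ref{lem:inj} is modeled on the classical fact that two continua with a
common point have infinite conformal capacity. The closest earlier work
is~\cite{Raj,KOR}, where discreteness is derived from integrable inner
distortion and a multiplicity bound. The existence part is Ball's direct
method~\cite{Ball1977}.

Section~\ref{sec:poly} records that the constraint~\eqref{dist} is itself
polyconvex. Section~\ref{sec:prel} lists the classical tools.
Section~\ref{sec:main} contains the precise statement and its proof. The two
examples of Section~\ref{sec:ex} test the hypotheses.

\section{The concept of polyconvexity}\label{sec:poly}

We write $\M^n$ for the space of $n\times n$ matrices, $|F|$ for the operator
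norm, and $\Adj F$ for the adjugate matrix. Any other norm would change only
the constants in the proof.

\begin{definition}\label{def:poly}
A function $W:\Omega\times\M^n\to\R$ is {\it polyconvex} if there is a function
$G:\Omega\times\M^n\times\M^n\times[0,\infty)\to\R$, measurable in $x$, such
that for almost all $x$ the function $G(x,\cdot)$ is continuous and convex and
$$
  W(x,F)=G(x,F,\Adj F,\det F)\quad\text{whenever }\det F\ge0.
$$
\end{definition}

Put $\Xi(\varphi)=(D\varphi,\Adj D\varphi,J(\cdot,\varphi))$.
Condition~\eqref{dist} says that, for almost all $x$, the triple
$\Xi(\varphi)(x)$ lies in the set
\begin{equation}\label{Cx}
  C_x=\{(F,H,d):\ d\ge0,\ |F|^n\le M(x)\,d\}.
\end{equation}
This set is closed and convex. That distortion bounds are convex conditions on
the minors is well known; see~\cite{IM}.

\section{Preliminaries}\label{sec:prel}

We use the standard facts about Sobolev spaces found in~\cite{EG}. The symbol
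$\Wo(U)$ denotes the closure of $C_0^\infty(U)$ in $W^1_n(U)$, and
$\varphi^1,\dots,\varphi^n$ are the components of a mapping $\varphi$.

A bounded domain $\Omega$ has {\it locally Lipschitz boundary}
$\Gamma=\partial\Omega$ if near each point of $\Gamma$ some bi-Lipschitz chart
turns $\Omega$ into a half-ball. We need two consequences of this. First,
reflection in the charts and a partition of unity extend every function in
$W^1_n(\Omega)\cap C(\overline\Omega)$ to a function in
$W^1_n(\R^n)\cap C(\R^n)$. Second, every $z\in\Gamma$ is the endpoint of an arc
lying otherwise outside $\overline\Omega$. Hence all small spheres $S(z,t)$ meet
the open set $\R^n\setminus\overline\Omega$.

For $u_1,\dots,u_n\in W^1_n(U)$, where $U$ is open and bounded, put
$[u_1,\dots,u_n]=\det(\nabla u_1,\dots,\nabla u_n)$. Then
\begin{equation}\label{stokes}
  \int\limits_U[u_1,\dots,u_n]\,dx=0
  \quad\text{if some }u_i\text{ lies in }\Wo(U).
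\end{equation}
For smooth functions, one of them compactly supported, this is the Stokes
formula. The general case follows by density and H\"older's inequality.
Applying~\eqref{stokes} to $\theta u_1,u_2,\dots,u_n$ with
$\theta\in C_0^\infty(U)$, we get
\begin{equation}\label{parts}
  \int\limits_U\theta\,[u_1,u_2,\dots,u_n]\,dx
  =-\int\limits_U u_1\,[\theta,u_2,\dots,u_n]\,dx.
\end{equation}
Replacing the components of $f$ by those of $h$ one at a time, we also get
from~\eqref{stokes} that
\begin{equation}\label{null}
  \int\limits_U J(x,f)\,dx=\int\limits_U J(x,h)\,dx
  \quad\text{if }f,h\in W^1_n(U),\ f-h\in\Wo(U).
\end{equation}

\begin{theorem}[Area formula, see~\cite{Haj}]\label{thm:area}
For every continuous mapping $f:\Omega\to\R^n$ of class $W^1_n(\Omega)$ there is
a $\sigma$-compact set $\Omega_f\subset\Omega$ of full measure such that
\begin{equation}\label{area}
  \int\limits_\Omega\theta(x)\,u(f(x))\,|J(x,f)|\,dx
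  =\int\limits_{\R^n}u(y)\sum_{x\in\Omega_f\cap f^{-1}(y)}\theta(x)\,dy
\end{equation}
for all bounded Borel functions $\theta$ on $\Omega$ and $u$ on $\R^n$.
\end{theorem}

Here $\Omega_f$ is a countable union of compact sets on which $f$ is Lipschitz,
so Luzin's $\mathcal N$-property is not required.

Below, $\osc$ denotes the essential oscillation. On a sphere it refers to
surface measure.

\begin{lemma}\label{lem:sphere}
Let $u\in W^1_n(\R^n)$, $z\in\R^n$, and $\varepsilon,\delta>0$. Then the set of
$t\in(0,\delta)$ with $\osc_{S(z,t)}u<\varepsilon$ is not negligible.
\end{lemma}

\begin{proof}
For almost all $t$ the restriction of $u$ to $S(z,t)$ is the trace of $u$ and
belongs to $W^1_n(S(z,t))$. The sphere has dimension $n-1<n$, so Morrey's
inequality gives
$$
  \Bigl(\osc_{S(z,t)}u\Bigr)^n\le C_n\,t\int\limits_{S(z,t)}|\nabla u|^n\,d\sigma.
$$
If the oscillation were at least $\varepsilon$ for almost all $t<\delta$, we
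would obtain
$C_n\int|\nabla u|^n\,dx\ge\varepsilon^n\int_0^\delta dt/t=\infty$.
\end{proof}

\section{The Main Result}\label{sec:main}

\subsection{Existence theorem}

Let $n\ge2$. Let $\Omega,\Omega'\subset\R^n$ be bounded domains, where $\Omega$
has locally Lipschitz boundary $\Gamma$. Since $\Omega$ is bounded,
$L_s(\Omega)\subset L_{n-1}(\Omega)$ for $s\ge n-1$. Therefore
Theorem~\ref{thm:intro} is contained in the next statement.

\begin{theorem}[Existence theorem]\label{thm:main}
Assume the following:
\begin{enumerate}
\item $W$ is polyconvex, and~\eqref{coer} holds for almost all $x$ and all $F$
with $\det F\ge0$;
\item $\bphi:\overline\Omega\to\overline{\Omega'}$ is a homeomorphism of class
$W^1_n(\Omega)$;
\item $M\in L_{n-1}(\Omega)$, and the class $\A$ in~\eqref{class} is nonempty.
\end{enumerate}
Then $I(\varphi_0)=\inf_{\A}I$ for some $\varphi_0\in\A$. Every mapping in $\A$,
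in particular $\varphi_0$, has a representative that is a homeomorphism of
$\overline\Omega$ onto $\overline{\Omega'}$ and equals $\bphi$ on~$\Gamma$.
\end{theorem}

\begin{remark}
The class $\A$ is the one in~\cite[Section~4.1]{MV}. There the mappings are
taken from $W^1_1(\Omega)$, but the boundary condition is understood as
$\varphi-\bphi\in\Wo(\Omega)$. Condition~\eqref{dist} is written there as finite
distortion together with $|D\varphi|^n/J(\cdot,\varphi)\le M$, the quotient being
$1$ where the Jacobian vanishes. This quotient is never less than $1$. So if
their class is nonempty, then $M\ge1$ almost everywhere and the two formulations
agree.
\end{remark}

\subsection{Proof of the existence theorem}

There are three steps. In subsection~\ref{ss:limit} we extract a weak limit from
a minimizing sequence. In subsections~\ref{ss:cont}--\ref{ss:onto} we show that
every $\varphi\in\A$ is a homeomorphism; this step is independent of the other
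two. In subsection~\ref{ss:lsc} we check that the limit is admissible and
minimizes~$I$.

\subsubsection{The limit of a minimizing sequence.}\label{ss:limit}

By~\eqref{coer}, $\inf_\A I$ is finite. Let $\{\varphi_k\}\subset\A$ be a
minimizing sequence. By~\eqref{coer} and the Poincar\'e inequality for
$\varphi_k-\bphi$, it is bounded in $W^1_n(\Omega)$, and its Jacobians are
bounded in $L_r(\Omega)$. After passing to a subsequence,
$\varphi_k\to\varphi_0\in\bphi+\Wo(\Omega)$ weakly in $W^1_n(\Omega)$ and
strongly in $L_n(\Omega)$.

We recall why the minors of $D\varphi_k$ converge to those of $D\varphi_0$ as
distributions~\cite{Resh,Ball1977}. Use induction on the order $m\le n$, the
minor of order $0$ being $1$. Up to sign, a minor of order $m\ge1$ is
$[u_1,\dots,u_n]$, where $u_1,\dots,u_m$ are components of $\varphi_k$ and the
other $u_i$ are coordinate functions. On the right-hand side of~\eqref{parts},
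$u_1$ converges strongly in $L_n$. The other factor is a combination of minors
of order $m-1$ with coefficients $\pm\partial_j\theta$. These minors are bounded
in $L_{n/(n-1)}$, so they converge weakly there by the induction hypothesis.
Hence we can pass to the limit in~\eqref{parts}, which completes the induction.

The triples $\Xi(\varphi_k)$ are bounded in $L_p(\Omega)$ for
$p=\min\{r,\frac n{n-1}\}>1$. It follows that
\begin{equation}\label{weak}
  \Xi(\varphi_k)\to\Xi(\varphi_0)\quad\text{weakly in }L_p(\Omega).
\end{equation}

\subsubsection{Continuity and behavior on the boundary.}\label{ss:cont}

From here through subsection~\ref{ss:onto} we fix $\varphi\in\A$.
By~\eqref{dist}, its Jacobian is nonnegative and
\begin{equation}\label{fd}
  D\varphi=0\ \text{ a.~e. on every measurable set }P\subset\Omega
  \text{ with }\int\limits_PJ(x,\varphi)\,dx=0.
\end{equation}

\begin{lemma}\label{lem:cont}
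The mapping $\varphi$ has a representative that is continuous on
$\overline\Omega$ and equals $\bphi$ on $\Gamma$.
\end{lemma}

\begin{proof}
Extend $\bphi$ to a mapping in $W^1_n(\R^n)\cap C(\R^n)$ and put $\varphi=\bphi$
outside~$\Omega$. Then $\varphi\in W^1_n(\R^n)$. Fix $z\in\overline\Omega$ and
$\varepsilon>0$. By Lemma~\ref{lem:sphere} there are arbitrarily small balls $B$
centered at $z$ such that $\varphi^1|_{\partial B}$ is the trace of $\varphi^1$
and $\osc_{\partial B}\varphi^1<\varepsilon$. If $z\in\Omega$, take such a ball
inside $\Omega$. If $z\in\Gamma$, take it so small that
$\osc_{\overline B}\bphi^1<\varepsilon$ and $\partial B\setminus\Omega$ has
positive area. In both cases some interval $[c,d]$ of length $2\varepsilon$
contains the values of $\varphi^1$ almost everywhere on $\partial B$ and
everywhere on $B\setminus\Omega$.

Thus $\eta=(\varphi^1-d)^+$ lies in $\Wo(B)$, and $P=\{x\in B:\eta(x)>0\}$ is
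contained in $\Omega$. By~\eqref{stokes},
$$
  \int\limits_PJ(x,\varphi)\,dx
  =\int\limits_B[\eta,\varphi^2,\dots,\varphi^n]\,dx=0.
$$
By~\eqref{fd}, $\nabla\eta=\chi_P\nabla\varphi^1=0$ almost everywhere in $B$,
and so $\eta=0$. In the same way $(c-\varphi^1)^+=0$. Hence
$\osc_B\varphi^1\le2\varepsilon$.

The same argument applies to the other components. So the essential oscillation
of $\varphi$ on $B(z,t)$ tends to $0$ with $t$ for every $z\in\overline\Omega$,
and this is also true for $z\notin\overline\Omega$. The limits of the averages
over these balls therefore define a continuous representative on $\R^n$. It
equals $\bphi$ outside $\overline\Omega$, and hence on $\Gamma$.
\end{proof}

From now on $\varphi:\overline\Omega\to\R^n$ is this representative.

\subsubsection{Injectivity almost everywhere.}

Let $\Omega_\varphi$ be the set from Theorem~\ref{thm:area}, and let $N(y)$ be
the number of points in $\Omega_\varphi\cap\varphi^{-1}(y)$.

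\begin{lemma}\label{lem:ae}
We have $N\le1$ almost everywhere, and $N=0$ almost everywhere outside
$\overline{\Omega'}$.
\end{lemma}

\begin{proof}
Take $u\in C_0^\infty(\R^n)$ with $u\ge0$, and put
$$
  T(y)=\Bigl(\,\int_{-\infty}^{y_1}u(t,y_2,\dots,y_n)\,dt,\ y_2,\dots,y_n\Bigr).
$$
This mapping is smooth and Lipschitz, and $\det DT=u$. The mappings
$T\circ\varphi$ and $T\circ\bphi$ lie in $W^1_n(\Omega)\cap C(\overline\Omega)$
and agree on $\Gamma$. By~\eqref{area} and~\eqref{null},
$$
  \int\limits_{\R^n}uN\,dy
  =\int\limits_\Omega u(\varphi)J(x,\varphi)\,dx
  =\int\limits_\Omega u(\bphi)J(x,\bphi)\,dx
  \le\int\limits_{\overline{\Omega'}}u\,dy.
$$
The last step is~\eqref{area} for the injective mapping $\bphi$. Since $u$ is
arbitrary, the lemma follows.
\end{proof}

\subsubsection{Transfer of a cutoff function.}

The next lemma is the only place where the integrability of $M$ is used.

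\begin{lemma}\label{lem:push}
If $\theta\in C_0^\infty(\Omega)$, then the function
$$
  v(y)=\sum_{x\in\Omega_\varphi\cap\varphi^{-1}(y)}\theta(x)
$$
belongs to $W^1_n(\R^n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ae}, $v$ is essentially bounded and has bounded support. Let
$u\in C_0^\infty(\R^n)$. The chain rule gives
$[u\circ\varphi,\varphi^2,\dots,\varphi^n]=(\partial_1u)(\varphi)J(\cdot,\varphi)$.
Hence, by~\eqref{area} and~\eqref{parts},
$$
  \int\limits_{\R^n}v\,\partial_1u\,dy
  =\int\limits_\Omega\theta\,[u\circ\varphi,\varphi^2,\dots,\varphi^n]\,dx
  =-\int\limits_\Omega u(\varphi)\,[\theta,\varphi^2,\dots,\varphi^n]\,dx.
$$
Put $L=\max|\nabla\theta|$ and $n'=\frac n{n-1}$. By~\eqref{dist}, the last
bracket is at most
$L|D\varphi|^{n-1}\le L\,(MJ(\cdot,\varphi))^{1/n'}$ in absolute value. By
H\"older's inequality, \eqref{area}, and $N\le1$,
\begin{align*}
  \Bigl|\,\int\limits_{\R^n}v\,\partial_1u\,dy\Bigr|
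  &\le L\Bigl(\int\limits_\Omega M^{n-1}\,dx\Bigr)^{1/n}
  \Bigl(\int\limits_\Omega|u(\varphi)|^{n'}J(x,\varphi)\,dx\Bigr)^{1/n'}\\
  &\le L\Bigl(\int\limits_\Omega M^{n-1}\,dx\Bigr)^{1/n}
  \|u\mid L_{n'}(\R^n)\|.
\end{align*}
By duality $\partial_1v\in L_n(\R^n)$. The other derivatives are treated in the
same way.
\end{proof}

\subsubsection{Injectivity.}

\begin{lemma}\label{lem:inj}
The mapping $\varphi$ is injective on $\overline\Omega$.
\end{lemma}

\begin{proof}
Suppose that a fiber $Z=\varphi^{-1}(y)$ has more than one point. Since
$\varphi$ is injective on $\Gamma$, the closed set $Z$ meets $\Omega$ but does
not contain it. As $\Omega$ is connected, some $a\in Z\cap\Omega$ is not an
interior point of $Z$. Choose $b\in Z\setminus\{a\}$ and $R>0$ with
$\overline{B(a,2R)}\subset\Omega\setminus\{b\}$, and put
$$
  U_1=B(a,R),\qquad U_0=\Omega\setminus\overline{B(a,2R)},\qquad
  \rho=|\varphi-y|.
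$$
Both sets are connected, because $n\ge2$. The infimum of $\rho$ on each is $0$,
because $a\in U_1$ and $b\in\overline{U_0}$. The function $\rho$ does not vanish
identically on $U_1$, by the choice of $a$, nor on $U_0$, because
$\Gamma\subset\overline{U_0}$. Hence both $\rho(U_0)$ and $\rho(U_1)$ contain an
interval $(0,\delta)$.

Take $\theta\in C_0^\infty(\Omega)$ with $\theta=i$ on $U_i$ for $i=0,1$, and let
$v$ be the function of Lemma~\ref{lem:push}. Since $N\le1$ almost everywhere,
\begin{equation}\label{vi}
  v=i\quad\text{a.~e. on }\varphi(U_i\cap\Omega_\varphi),\qquad i=0,1.
\end{equation}
We claim that for $i=0,1$ and almost all $t\in(0,\delta)$ we have $v=i$ on a
subset of $S(y,t)$ of positive area.

If this fails for some $i$, then by Fubini's theorem there is a compact set
$E\subset(0,\delta)$ with $|E|>0$ such that $v\ne i$ almost everywhere on
$A=\{z:|z-y|\in E\}$. By~\eqref{vi}, the set
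$A\cap\varphi(U_i\cap\Omega_\varphi)$ is negligible. So~\eqref{area}, applied to
$\chi_{U_i}$ and $\chi_A$, gives
$$
  \int\limits_{U_i}\chi_E(\rho)\,J(x,\varphi)\,dx=0.
$$
Put $\Theta(t)=|E\cap[0,t]|$. By the chain rule for Lipschitz functions of one
variable and by~\eqref{fd},
$$
  \nabla(\Theta\circ\rho)=\chi_E(\rho)\,\nabla\rho=0\quad\text{a.~e. in }U_i.
$$
Thus the continuous function $\Theta\circ\rho$ is constant on $U_i$. However, it
takes there both values $0$ and $|E|$, since $\rho(U_i)\supset(0,\delta)$. This
contradiction proves the claim.

By the claim, $\osc_{S(y,t)}v\ge1$ for almost all $t\in(0,\delta)$. Since
$v\in W^1_n(\R^n)$, this contradicts Lemma~\ref{lem:sphere}.
\end{proof}

\subsubsection{Surjectivity.}\label{ss:onto}

\begin{lemma}\label{lem:onto}
The mapping $\varphi$ is a homeomorphism of $\overline\Omega$ onto
$\overline{\Omega'}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ae} and~\eqref{area}, the Jacobian has zero integral over the
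open set $\{x\in\Omega:\varphi(x)\notin\overline{\Omega'}\}$. By~\eqref{fd},
$\varphi$ is locally constant on this set, which is therefore empty by
Lemma~\ref{lem:inj}.

Consequently $\psi=\bphi^{-1}\circ\varphi$ maps $\overline\Omega$ continuously
into itself and fixes every point of $\Gamma$. Extend $\psi$ to $\R^n$ by the
identity. For $z\in\Omega$ the mapping $x\mapsto x-\psi(x)+z$ is continuous and
bounded on $\R^n$, so by Brouwer's theorem it has a fixed point $x$. Then
$\psi(x)=z$, and necessarily $x\in\Omega$. Thus
$\psi(\overline\Omega)=\overline\Omega$, and $\varphi$ is a continuous bijection
of the compact set $\overline\Omega$ onto $\overline{\Omega'}$.
\end{proof}

\subsubsection{Distortion of the limit and semicontinuity of the functional.}
\label{ss:lsc}

By~\eqref{weak} and Mazur's theorem there are finite convex combinations
$$
  \Xi_k=\sum_{j\ge k}\lambda^k_j\,\Xi(\varphi_j)
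$$
that converge to $\Xi(\varphi_0)$ in $L_p(\Omega)$. Along a subsequence they
converge almost everywhere. The sets~\eqref{Cx} are closed and convex, so
$\Xi(\varphi_0)(x)\in C_x$ for almost all $x$. That is, $\varphi_0$
satisfies~\eqref{dist}. The continuity and convexity of $G(x,\cdot)$ give
$$
  W(x,D\varphi_0)=\lim_{k\to\infty}G(x,\Xi_k)
  \le\varliminf_{k\to\infty}\sum_{j\ge k}\lambda^k_j\,W(x,D\varphi_j)
  \quad\text{a.~e. in }\Omega.
$$
The sums on the right are bounded below by $g\in L_1(\Omega)$. By Fatou's lemma,
$$
  I(\varphi_0)\le\varliminf_{k\to\infty}\sum_{j\ge k}\lambda^k_j\,I(\varphi_j)
  =\inf_\A I.
$$
Hence $\varphi_0$ belongs to $\A$ and minimizes $I$. Together with
Lemmas~\ref{lem:cont} and~\ref{lem:onto}, this proves Theorem~\ref{thm:main}.
\qed

\begin{remark}
It is also shown in~\cite{MV} that $J(\cdot,\varphi_0)>0$ almost everywhere,
although this is not part of the theorem. We can recover it for every
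$\varphi\in\A$ from Reshetnyak's theorem that homeomorphisms of class
$W^1_{n,\mathrm{loc}}$ map negligible sets to negligible sets
(see~\cite[Chapter~4]{HK}). Applied to $\varphi$, that theorem shows that
$v=\theta\circ\varphi^{-1}$ almost everywhere on $\varphi(\Omega)$ in
Lemma~\ref{lem:push}. Taking $\theta$ locally equal to the coordinate functions,
we get $\varphi^{-1}\in W^1_{n,\mathrm{loc}}$. The set
$\{x\in\Omega_\varphi:J(x,\varphi)=0\}$ has negligible image by~\eqref{area}. By
the same theorem applied to $\varphi^{-1}$, it is itself negligible.
\end{remark}

\section{Examples}\label{sec:ex}

In both examples $\bphi$ is the identity and
$$
  W(x,F)=|F-Df(x)|^{2n},
$$
where $f$ is a Lipschitz mapping equal to the identity on $\Gamma$. This
integrand is convex in $F$ and satisfies~\eqref{coer} with $r=2$ and a constant
$g$. Among the mappings in $\bphi+\Wo(\Omega)$, the nonnegative functional $I$
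vanishes only at $f$.

The first example adapts a construction of Ball~\cite{Ball1981} and shows that
the exponent $n-1$ cannot be lowered. Write $x=(x',x_n)$, let
$\Omega=\{|x'|<1,\ |x_n|<2\}$, and put
$$
  f(x)=\bigl(x',\ |x'|\,x_n+(1-|x'|)\,\lambda(x_n)\bigr),\qquad
  \lambda(t)=2(|t|-1)^+\operatorname{sgn}t.
$$
Then $J(x,f)\ge|x'|$, so $f$ satisfies~\eqref{dist} with $M(x)=C/|x'|$. This
function lies in $L_s(\Omega)$ for every $0<s<n-1$. The only minimizer is $f$,
and it maps the segment $\{x'=0,\ |x_n|\le1\}$ to a point.

The second example concerns the form of the constraint. The introduction
of~\cite{MV} prints the distortion bound as a strict inequality, whereas the
theorem is formulated and proved in Section~4 of~\cite{MV} with the nonstrict
one, as it is here. The nonstrict form is the correct one. On the unit ball, the
mapping $f_\beta(x)=|x|^{\beta-1}x$, $\beta\ge1$, has constant distortion
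$\beta^{n-1}$. Take $f=f_2$ and $M\equiv2^{n-1}$. The mappings $f_\beta$ with
$1\le\beta<2$ satisfy the strict bound, and $I(f_\beta)\to0$ as $\beta\to2$. But
$f_2$ does not satisfy it, so under the strict bound the infimum is not
attained.

\end{document}
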